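\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Co}{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}

\begin{document}

\title[A short proof of finite-time stabilization]{A short proof of the finite-time stabilization of systems of conservation laws on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perrollaz and Rosier showed that small Lipschitz solutions of a diagonal $2\times 2$ quasilinear hyperbolic system are brought to rest in finite time by boundary controls that obey a finite-time stable ODE. We give a short proof of their theorem, with the same constants. The solution is obtained by iterating one explicit formula, and no characteristic flow, linear existence theory or fixed-point theorem is used. The same argument gives their results for a control acting at one end, and for the Saint-Venant equations on a tree of canals.
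\end{abstract}

\maketitle

\section{Introduction}

For $K>0$ and $0<\gamma<1$, every solution of the ODE
\begin{equation}\label{ode}
Y'=-K\sgn(Y)|Y|^\gamma
\end{equation}
is identically zero after some time. This is the basic example of {\em finite-time stability} \cite{BB}. Hyperbolic equations can behave in the same way for a different reason, namely that waves may leave the domain without being reflected \cite{majda}. Consider for instance the system
\begin{equation}\label{sys}
\partial_t u+\lambda(u,v)\partial_x u=0,\qquad \partial_t v+\mu(u,v)\partial_x v=0
\end{equation}
on the interval $(0,1)$, where for some constant $c>0$
\begin{equation}\label{sign}
\mu(u,v)\le -c<c\le\lambda(u,v),\qquad \forall (u,v)\in\R^2 .
\end{equation}
Under the conditions $u(t,0)=v(t,1)=0$, small solutions vanish for $t\ge 1/c$ (see \cite{LS}), but the initial data have to be compatible with these conditions.

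Perrollaz and Rosier \cite{PR} removed this restriction by letting $u(t,0)$ and $v(t,1)$ evolve according to \eqref{ode}. Their main theorem states that, for all Lipschitz data satisfying an explicit smallness condition, the closed-loop system has a unique solution, that this solution vanishes after a time close to $1/c$, and that the origin is stable. They also treated a control at one end only, and the Saint-Venant equations on a tree. The aim of this paper is to give a simpler proof of these three results, which are Theorems 1, 2 and 5 in the arXiv version of \cite{PR}, and Theorems \ref{main1}, \ref{main2} and \ref{main3} below.

The difficulty is to construct a Lipschitz solution up to the extinction time. In \cite{PR}, six propositions and an appendix are first devoted to the linear equation $\partial_ty+a(t,x)\partial_xy=0$. They concern its flow, the time at which a characteristic enters the domain, the dependence of that time on $a$, classical solutions, and weak solutions obtained by regularization. A solution operator is then shown to preserve a compact set and to be continuous, and Schauder's theorem is applied. The later paper \cite{GPR}, which allows source terms, follows the same plan with Tychonoff's theorem. Iteration along characteristics is also the classical route \cite{douglis}, and it is the one taken in \cite{GU} for Lipschitz solutions on networks and in \cite{CN1} for the finite-time stabilization of $C^1$ solutions. See \cite{GW} for a recent study of the inflow problem, which again starts from the regularity of the entrance time.

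Here the linear equation is never solved. During a time step of length $T/N$, we freeze the speed $a$ at its current value $a(x)$, and we give $y(t,x)$ the value found by going backwards along a {\em straight} line of speed $a(x)$. The resulting function satisfies the initial and boundary conditions exactly. One differentiation shows that it satisfies the equation up to $O(1/N)$, and that the bound on its slope is multiplied by at most $1+1/N$. After $N$ steps the bound has grown by a factor $(1+1/N)^N\le e$, which is precisely the constant of \cite{PR}, and it remains to let $N\to\infty$. Uniqueness and extinction both follow from one integration by parts. Apart from the calculus of Lipschitz functions, the proofs of Theorems \ref{main1} and \ref{main2} use only the Arzel\`a--Ascoli theorem and Gronwall's lemma.

Following straight characteristics during one time step is an old idea of numerical analysis, due to Courant, Isaacson and Rees \cite{CIR}, and our use of it is modelled on the proof of Peano's theorem by Euler polygons. Gittel \cite{gittel} obtained Lipschitz solutions of mixed problems from a difference scheme. For the Cauchy problem, a recursion close to ours and a discrete Riccati bound on Lipschitz constants appear in Shalchian \cite{shalchian}. Our contribution is the treatment of the inflow boundary in Lemma \ref{step}, and the observation that this lemma is enough to recover the results of \cite{PR} with their constants. The $L^2$ estimate for uniqueness and the idea of treating a tree edge by edge are taken from \cite{PR}. The proof of extinction is the usual energy argument for the domain of dependence; related weighted estimates are used in \cite{GPR,CN2}.

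Section 2 contains the two estimates on which everything rests. Section 3 deals with two boundary controls, Section 4 with a single one, and Section 5 with networks of canals.

\section{Two estimates for linear transport equations}

\subsection{Notations}
We write $s^+=\max(s,0)$ and $\Lip=W^{1,\infty}$, with $\|f\|_{\Lip}=\|f\|_\infty+\|f'\|_\infty$ on an interval. As in \cite{PR}, a function on a rectangle is called $C$-Lipschitz if it is so for the distance $|t-\tilde t|+|x-\tilde x|$. If $y$ is Lipschitz and $|\partial_xy|\le C$ a.e., then $y(t,\cdot)$ is $C$-Lipschitz for almost every $t$ by Fubini's theorem, and hence for every $t$ by continuity. The same holds with $t$ and $x$ exchanged. In particular, $y$ is $C$-Lipschitz if and only if $|\partial_ty|\le C$ and $|\partial_xy|\le C$ a.e.

A {\em solution} is always a Lipschitz function which satisfies the PDE almost everywhere (equivalently, in the sense of distributions) and the initial and boundary conditions everywhere.

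The results of this section are stated on an interval $[0,\ell]$ for a speed $a\ge c$. They apply to a speed $a\le -c$ after the reflection $x\mapsto \ell-x$, which exchanges the two ends.

\subsection{One time step}

\begin{lem}\label{step}
Let $a,y_0\in\Lip([0,\ell])$ and $y_b\in\Lip([0,\eps])$ satisfy
\[
c\le a\le M,\qquad \|y_0'\|_\infty\le L,\qquad \|y_b'\|_\infty\le cL,\qquad y_0(0)=y_b(0).
\]
For $(t,x)\in[0,\eps]\times[0,\ell]$, set
\begin{equation}\label{formula}
y(t,x)=\begin{cases}
y_0\big(x-ta(x)\big)&\text{if } x\ge ta(x),\\
y_b\big(t-x/a(x)\big)&\text{if } x\le ta(x).
\end{cases}
\end{equation}
Then $y$ is Lipschitz, $y(0,\cdot)=y_0$, $y(\cdot,0)=y_b$, $|y|\le\max(\|y_0\|_\infty,\|y_b\|_\infty)$, and a.e.
\begin{equation}\label{stepest}
|\partial_ty|\le ML,\qquad |\partial_xy|\le(1+\eps\|a'\|_\infty)L,\qquad |\partial_ty+a\partial_xy|\le\eps\|a'\|_\infty ML .
\end{equation}
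\end{lem}

\begin{proof}
The function $y$ is Lipschitz because $y=y_0((x-ta)^+)+y_b((t-x/a)^+)-y_0(0)$. Its traces and the bound on $|y|$ are read off \eqref{formula}. For fixed $x$, the arguments of $y_0$ and $y_b$ in \eqref{formula} are nonconstant affine functions of $t$. Hence, by Fubini's theorem, for almost every $(t,x)$ we have $x\ne ta(x)$, $a$ is differentiable at $x$, and $y_0$ (resp. $y_b$) is differentiable at its argument. At such a point the chain rule gives
\[
\partial_ty=-aw,\qquad \partial_xy=(1-\sigma a')w,\qquad\text{where}\quad
(w,\sigma)=\begin{cases}
\big(y_0'(x-ta),\ t\big)&\text{if } x>ta,\\
\big(-y_b'(t-x/a)/a,\ x/a\big)&\text{if } x<ta.
\end{cases}
\]
In both cases $|w|\le L$ and $0\le\sigma\le\eps$, and \eqref{stepest} follows.
\end{proof}

\subsection{An energy inequality}
In this subsection, $a\in\Lip([0,T]\times[0,\ell])$ and $a\ge c$.

\begin{lem}\label{energy}
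Let $z\ge0$ be Lipschitz on $[0,T]\times[0,\ell]$, with $z(0,\cdot)=0$ and $\partial_tz+a\partial_xz\le f$ a.e.\ for some $f\in L^\infty$. Then for all $t\in[0,T]$
\[
\int_0^\ell z(t,x)\,dx+c\int_0^tz(s,\ell)\,ds\le\|a\|_\infty\int_0^tz(s,0)\,ds+\int_0^t\!\!\int_0^\ell\big(f+\|\partial_xa\|_\infty z\big)\,dx\,ds .
\]
\end{lem}

\begin{proof}
Integrate the inequality $\partial_tz+\partial_x(az)\le f+z\,\partial_xa$ over $(0,t)\times(0,\ell)$.
\end{proof}

\begin{Co}\label{extinct}
Let $y$ be a solution of $\partial_ty+a\partial_xy=0$ on $[0,T]\times[0,\ell]$, and let $\tau\ge0$. If $y(t,0)=0$ for $\tau\le t\le T$, then $y(t,\cdot)=0$ for $\tau+\ell/c\le t\le T$.
\end{Co}

\begin{proof}
The function $z=y^2\,(t-\tau-x/c)^+$ vanishes for $t=0$ and for $x=0$. Since $a\ge c$, it satisfies $\partial_tz+a\partial_xz\le0$. Lemma \ref{energy} and Gronwall's lemma give $z=0$. Thus $y(t,x)=0$ for $t>\tau+x/c$, and we conclude by continuity.
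\end{proof}

\section{Finite-time stabilization with two boundary controls}

Let $\lambda,\mu:\R^2\to\R$ be locally Lipschitz functions (for instance smooth ones) satisfying \eqref{sign}. We consider \eqref{sys} for $t>0$ and $0<x<1$, together with
\begin{gather}
\frac{d}{dt}u(t,0)=-K\sgn(u(t,0))|u(t,0)|^\gamma,\qquad
\frac{d}{dt}v(t,1)=-K\sgn(v(t,1))|v(t,1)|^\gamma,\label{fb}\\
u(0,\cdot)=u_0,\qquad v(0,\cdot)=v_0.\label{init}
\end{gather}

\subsection{Notations and statement}
The right-hand side of \eqref{ode} is nonincreasing in $Y$, so the distance between two solutions cannot increase. The only solution for $t\ge 0$ with $Y(0)=\xi$ is therefore
\[
Y_\xi(t)=\sgn(\xi)\Big[\big(|\xi|^{1-\gamma}-(1-\gamma)Kt\big)^+\Big]^{\frac1{1-\gamma}} .
\]
If $|\xi|\le B$, then
\begin{equation}\label{Y}
|Y_\xi|\le B,\qquad |Y_\xi'|\le KB^\gamma,\qquad Y_\xi(t)=0\ \text{ for }\ t\ge\tau(B):=\frac{B^{1-\gamma}}{(1-\gamma)K}.
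\end{equation}
We say that two positive numbers $M_1,M_2$ {\em bound the speeds} on a set $R\subset\R^2$ if, for $f=\lambda$ and for $f=\mu$,
\[
|f(u,v)|\le M_1,\qquad |f(u,v)-f(\tilde u,\tilde v)|\le M_2\big(|u-\tilde u|+|v-\tilde v|\big),\qquad\forall (u,v),(\tilde u,\tilde v)\in R.
\]
For smooth speeds on a rectangle, this holds as soon as $M_1$ bounds $|\lambda|$ and $|\mu|$, and $M_2$ bounds the absolute values of their first partial derivatives, as in \cite{PR}.

Fix $C_1,C_2>0$. We consider initial data $u_0,v_0\in\Lip([0,1])$ such that
\begin{equation}\label{data}
\max(\|u_0\|_\infty,\|v_0\|_\infty)\le C_1,\qquad \max(\|u_0'\|_\infty,\|v_0'\|_\infty)\le C_2 .
\end{equation}

\begin{thm}\label{main1}
Let $T=1/c+\tau(C_1)$, let $M_1,M_2$ bound the speeds on $[-C_1,C_1]^2$, and let $C_3=(2TM_2)^{-1}$. Assume that
\begin{equation}\label{small1}
TM_2\max(1,M_1)\max\Big(\frac{KC_1^\gamma}{c},C_2\Big)\le\frac1{2e}.
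\end{equation}
Then, for all data satisfying \eqref{data}, the system \eqref{sys}, \eqref{fb}, \eqref{init} has a solution on $\R^+\times[0,1]$, and it has no other solution on any time interval $[0,T']$. The functions $u$ and $v$ are bounded by $C_1$, are $C_3$-Lipschitz, and vanish for $t\ge T$. Moreover, the origin is stable:
\begin{equation}\label{stab}
\|(u,v)\|_{L^\infty(\R^+;\Lip([0,1])^2)}\to0\quad\text{as}\quad\|(u_0,v_0)\|_{\Lip([0,1])^2}\to0 .
\end{equation}
\end{thm}

The feedback \eqref{fb} simply prescribes $u(\cdot,0)=Y_{u_0(0)}$ and $v(\cdot,1)=Y_{v_0(1)}$. With Sections 4 and 5 in mind, we work on $[0,T]\times[0,\ell]$ with the slightly more general conditions
\begin{equation}\label{bc}
u(t,0)=h(v(t,0),t),\qquad v(t,\ell)=v_b(t).
\end{equation}

\begin{prop}\label{wp}
Let $T,\ell>0$. Let $u_0,v_0:[0,\ell]\to\R$, $v_b:[0,T]\to\R$ and $h:\R\times[0,T]\to\R$ be Lipschitz continuous, with $u_0(0)=h(v_0(0),0)$ and $v_0(\ell)=v_b(0)$.

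{\rm(i)} The problem \eqref{sys}, \eqref{init}, \eqref{bc} has at most one solution on $[0,T]\times[0,\ell]$.

{\rm(ii)} Let $M_1,M_2$ bound the speeds on $[-A,A]\times[-B,B]$. Assume that
\begin{gather}
|v_0|\le B,\quad |v_b|\le B,\quad |v_0'|\le L_v,\quad |v_b'|\le cL_v,\qquad |u_0|\le A,\quad |u_0'|\le L_u,\label{H1}\\
|h|\le A,\quad |\partial_vh|\le D_1,\quad |\partial_th|\le D_2\qquad\text{a.e. on }[-B,B]\times[0,T],\label{H2}\\
eM_1D_1L_v+D_2\le cL_u,\qquad eTM_2(L_u+L_v)\le1,\label{H3}
\end{gather}
where $A,B,L_u,L_v>0$ and $D_1,D_2\ge0$. Then a solution exists, and it satisfies
\begin{equation}\label{bounds}
|u|\le A,\quad |\partial_xu|\le eL_u,\quad |\partial_tu|\le eM_1L_u,\qquad
|v|\le B,\quad |\partial_xv|\le eL_v,\quad |\partial_tv|\le eM_1L_v .
\end{equation}
\end{prop}

We prove (ii) in the next two subsections, then (i), and then Theorem \ref{main1}.

\subsection{Definition of the approximate solutions}
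Let $N\ge1$, $\eps=T/N$, $t_n=n\eps$ and $\rho=1+1/N$, so that $\rho^n\le e$ for $n\le N$. Starting from $(u_0,v_0)$, we define a pair $(u_N,v_N)$ on the strips $[t_n,t_{n+1}]\times[0,\ell]$, $0\le n<N$, one after the other. Assume that at time $t_n$ the conditions \eqref{bc} hold, and that
\begin{equation}\label{ind}
|u_N(t_n,\cdot)|\le A,\quad |v_N(t_n,\cdot)|\le B,\quad |\partial_xu_N(t_n,\cdot)|\le\rho^nL_u,\quad |\partial_xv_N(t_n,\cdot)|\le\rho^nL_v .
\end{equation}
This is true for $n=0$. By \eqref{H3}, the frozen speeds
\[
a_n(x)=\lambda\big(u_N(t_n,x),v_N(t_n,x)\big),\qquad b_n(x)=\mu\big(u_N(t_n,x),v_N(t_n,x)\big)
\]
have Lipschitz constants at most $M_2\rho^n(L_u+L_v)\le1/T$. For both of them, the factor $1+\eps\|a'\|_\infty$ in \eqref{stepest} is thus at most $\rho$.

First define $v_N$ on the strip by Lemma \ref{step} (reflected, and with $t_n$ as origin of time), with speed $b_n$, initial value $v_N(t_n,\cdot)$, boundary value $v_b$ and $L=\rho^nL_v$. Then
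\[
|v_N|\le B,\qquad|\partial_tv_N|\le eM_1L_v,\qquad|\partial_xv_N|\le\rho^{n+1}L_v .
\]
Consequently, on $[t_n,t_{n+1}]$ the function $t\mapsto h(v_N(t,0),t)$ is bounded by $A$, and its Lipschitz constant is at most $eM_1D_1L_v+D_2\le cL_u$. It equals $u_N(t_n,0)$ at $t_n$. We take it as boundary value and define $u_N$ by Lemma \ref{step}, with speed $a_n$, initial value $u_N(t_n,\cdot)$ and $L=\rho^nL_u$. Then
\[
|u_N|\le A,\qquad|\partial_tu_N|\le eM_1L_u,\qquad|\partial_xu_N|\le\rho^{n+1}L_u .
\]
So \eqref{bc} holds on $[t_n,t_{n+1}]$ and \eqref{ind} holds at time $t_{n+1}$. After $N$ steps we have a Lipschitz pair $(u_N,v_N)$ on $[0,T]\times[0,\ell]$ which satisfies \eqref{init}, \eqref{bc} and \eqref{bounds}.

\subsection{Passage to the limit}
On the $n$-th strip, the bounds on the time derivatives give $\lambda(u_N,v_N)-a_n=O(\eps)$, while \eqref{stepest} gives $\partial_tu_N+a_n\partial_xu_N=O(\eps)$. The constants do not depend on $n$ or $N$. Therefore
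\begin{equation}\label{resid}
\|\partial_tu_N+\lambda(u_N,v_N)\partial_xu_N\|_\infty=O(1/N).
\end{equation}
By the Arzel\`a--Ascoli theorem, a subsequence of $(u_N,v_N)$ converges uniformly to a Lipschitz pair $(u,v)$, which again satisfies \eqref{init}, \eqref{bc} and \eqref{bounds}. Along this subsequence the first derivatives are bounded and converge as distributions, so they converge weakly-$*$ in $L^\infty$. As $\lambda(u_N,v_N)\to\lambda(u,v)$ uniformly, \eqref{resid} yields $\partial_tu+\lambda(u,v)\partial_xu=0$. The equation for $v$ is obtained in the same way. This proves (ii).

\subsection{Uniqueness}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be two solutions. Set $z_1=(u-\tilde u)^2$, $z_2=(v-\tilde v)^2$ and $E(t)=\int_0^\ell(z_1+z_2)(t,x)\,dx$. Below, $C$ stands for constants that may depend on the two solutions, but not on $t$. We have
\[
\partial_tz_1+\lambda(u,v)\partial_xz_1=2(u-\tilde u)\big(\lambda(\tilde u,\tilde v)-\lambda(u,v)\big)\partial_x\tilde u\le C(z_1+z_2),
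\]
and likewise $\partial_tz_2+\mu(u,v)\partial_xz_2\le C(z_1+z_2)$. By \eqref{bc}, $z_2(t,\ell)=0$ and $z_1(t,0)\le Cz_2(t,0)$. Applying Lemma \ref{energy} to $z_2$ (after reflection) and then to $z_1$, we get
\begin{gather*}
\int_0^\ell z_2(t,x)\,dx+c\int_0^tz_2(s,0)\,ds\le C\int_0^tE(s)\,ds,\\
\int_0^\ell z_1(t,x)\,dx\le C\int_0^tz_2(s,0)\,ds+C\int_0^tE(s)\,ds .
\end{gather*}
Hence $E(t)\le C\int_0^tE(s)\,ds$, and $E=0$ by Gronwall's lemma. Proposition \ref{wp} is proved. \qed

\subsection{Proof of Theorem \ref{main1}}
We apply Proposition \ref{wp} with $\ell=1$, $h(v,t)=Y_{u_0(0)}(t)$ and $v_b=Y_{v_0(1)}$. Part (i) gives uniqueness on every time interval. In part (ii) we take
\[
A=B=C_1,\qquad L_u=L_v=L:=\max(KC_1^\gamma/c,C_2),\qquad D_1=0,\qquad D_2=KC_1^\gamma .
\]
The hypotheses follow from \eqref{Y}, \eqref{data} and \eqref{small1}. We obtain a solution on $[0,T]$ which is bounded by $C_1$ and whose Lipschitz constant is at most $e\max(1,M_1)L\le C_3$. Since $u(t,0)=v(t,1)=0$ for $t\ge\tau(C_1)=T-1/c$, Corollary \ref{extinct} gives $u(T,\cdot)=v(T,\cdot)=0$. The extension by zero for $t\ge T$ is then a global solution.

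If $u_0$ and $v_0$ have norms at most $\delta\le\min(C_1,C_2)$, then (ii) also applies with $\delta$ in place of $C_1$ and $C_2$, and with the same $T,M_1,M_2$. So $u(t,\cdot)$ and $v(t,\cdot)$ have norms at most $\delta+e\max(K\delta^\gamma/c,\delta)$ for all $t$, which proves \eqref{stab}. \qed

\begin{Rk}
The condition \eqref{small1} can be weakened to $2TM_2L<1$, provided that $C_3$ is replaced by $\max(1,M_1)L/(1-2TM_2L)$. Indeed, replace $\rho^n$ by $\rho_n=(1-2M_2Lt_n)^{-1}$ in \eqref{ind}. The frozen speeds are then $2M_2L\rho_n$-Lipschitz, and
\[
\rho_n(1+2\eps M_2L\rho_n)\le\frac{\rho_n}{1-2\eps M_2L\rho_n}=\rho_{n+1}.
\]
The rest of the proof is unchanged, with $(1-2TM_2L)^{-1}$ in place of $e$.
\end{Rk}

\section{Finite-time stabilization with one boundary control}

We now keep the feedback at $x=1$ only, and we replace \eqref{fb} by
\begin{equation}\label{fb2}
u(t,0)=h(v(t,0),t),\qquad \frac{d}{dt}v(t,1)=-K\sgn(v(t,1))|v(t,1)|^\gamma .
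\end{equation}
Here $h\in\Lip([-\overline{C_1},\overline{C_1}]\times\R^+)$ for some $\overline{C_1}\ge C_1$, and there is a time $T_h>0$ such that $h(0,t)=0$ for $t\ge T_h$. With $L^\infty$ norms taken over $[-C_1,C_1]\times\R^+$, let
\[
C_1'=\max(C_1,\|h\|_\infty),\quad D_1=\|\partial_vh\|_\infty,\quad D_2=\|\partial_th\|_\infty,\quad
T=\frac1c+\max\Big(T_h,\frac1c+\tau(C_1)\Big).
\]
Let $M_1,M_2$ bound the speeds on $[-C_1',C_1']\times[-C_1,C_1]$, let $C_3=(2TM_2)^{-1}$, and set
\begin{align*}
L_v&=\max\big(KC_1^\gamma/c,\ C_2\big),& C_3'&=e\max(1,M_1)L_v,\\
L_u&=\max\big((D_1C_3'+D_2)/c,\ C_2\big),& C_3''&=e\max(1,M_1)L_u .
\end{align*}

\begin{thm}\label{main2}
Assume that $C_3'\le C_3$ and $C_3''\le C_3$. Then, for all data satisfying \eqref{data} and $u_0(0)=h(v_0(0),0)$, the system \eqref{sys}, \eqref{init}, \eqref{fb2} has a solution on $\R^+\times[0,1]$, and it has no other solution on any time interval $[0,T']$. We have $|u|\le C_1'$ and $|v|\le C_1$, the function $u$ is $C_3''$-Lipschitz, the function $v$ is $C_3'$-Lipschitz, and both vanish for $t\ge T$. If $h$ does not depend on $t$, then \eqref{stab} holds.
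\end{thm}

In \cite{PR}, $C_3$ is defined as $\max((2TM_2)^{-1},C_2)$, and $\exp(2TM_2C_3)$ stands in place of $e$. Since $C_3'>C_2$, the assumption $C_3'\le C_3$ made there forces $C_3=(2TM_2)^{-1}$. The constants and the smallness conditions are therefore the same as ours.

\begin{proof}
Extend $h$ to $\R\times\R^+$ by composing it with the projection of $v$ onto $[-\overline{C_1},\overline{C_1}]$. We apply Proposition \ref{wp} with $\ell=1$, $v_b=Y_{v_0(1)}$, $A=C_1'$ and $B=C_1$. The conditions \eqref{H1} and \eqref{H2} hold by \eqref{Y}, \eqref{data} and the definitions, and \eqref{H3} holds because
\[
eM_1D_1L_v+D_2\le D_1C_3'+D_2\le cL_u,\qquad eTM_2(L_u+L_v)\le TM_2(C_3''+C_3')\le1 .
\]
This gives uniqueness, existence on $[0,T]$, and the stated bounds. By Corollary \ref{extinct}, $v$ vanishes for $t\ge\tau(C_1)+1/c$. Hence $u(t,0)=h(0,t)=0$ for $t\ge T-1/c$, and $u(T,\cdot)=0$ by the same corollary. We extend $(u,v)$ by zero for $t\ge T$.

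If $h=h(v)$, then $h(0)=0$ and $D_2=0$. For data of norm at most $\delta$, with $\delta$ small, Proposition \ref{wp} applies with the same $T,M_1,M_2,D_1$ and with
\[
B=\delta,\quad A=\max(1,D_1)\delta,\quad L_v=\max(K\delta^\gamma/c,\delta),\quad L_u=\max(eM_1D_1L_v/c,\delta).
\]
These four numbers tend to $0$ with $\delta$, so \eqref{stab} follows from \eqref{bounds}.
\end{proof}

\section{Application to a network of canals}

Consider a finite tree, choose a vertex of degree one as its root, and orient all the edges towards the root. The edge $i\in\{1,\dots,I\}$ is identified with $[0,\ell_i]$, the point $x=\ell_i$ being its downstream end. Let $P_i$ be the set of the edges that end where the edge $i$ begins. We set $p_i=1$ if $P_i=\emptyset$, and $p_i=1+\max_{j\in P_i}p_j$ otherwise. The {\em depth} of the tree is $p=\max_ip_i$, and we write $\bar\ell=\max_i\ell_i$.

On each edge, the water depth $H_i$ and the velocity $V_i$ obey the Saint-Venant equations
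\begin{equation}\label{sv}
\partial_tH_i+\partial_x(H_iV_i)=0,\qquad\partial_tV_i+\partial_x\Big(\frac{V_i^2}2+gH_i\Big)=0,\qquad (H_i,V_i)(0,\cdot)=(H_{i,0},V_{i,0}),
\end{equation}
and the flow rate is $Q_i=H_iV_i$. We fix positive constants $H_i^*$, $V_i^*$ and $c$ such that, with $Q_i^*=H_i^*V_i^*$,
\begin{equation}\label{equil}
\sqrt{gH_i^*}-V_i^*>2c\quad\text{for all } i,\qquad Q_i^*=\sum_{j\in P_i}Q_j^*\quad\text{if }P_i\ne\emptyset .
\end{equation}
The Riemann invariants, normalized so as to vanish at this equilibrium, are
\[
u_i=V_i-V_i^*+2\big(\sqrt{gH_i}-\sqrt{gH_i^*}\big),\qquad v_i=V_i-V_i^*-2\big(\sqrt{gH_i}-\sqrt{gH_i^*}\big).
\]
The feedback of \cite{PR} adjusts the flow rate at the downstream end of every edge, and at every free upstream end, so that the incoming invariant obeys \eqref{ode}. At the junctions the flow is conserved. The boundary conditions thus read
\begin{equation}\label{net}
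\begin{cases}
v_i(\cdot,\ell_i)\text{ solves \eqref{ode}}&\text{for all }i,\\
u_i(\cdot,0)\text{ solves \eqref{ode}}&\text{if }P_i=\emptyset,\\
Q_i(t,0)=\sum_{j\in P_i}Q_j(t,\ell_j)&\text{if }P_i\neq\emptyset .
\end{cases}
\end{equation}

\begin{thm}\label{main3}
Assume \eqref{equil}. There exist $\delta_0,\kappa>0$ with the following property. Let $0<\delta\le\delta_0$, and let the initial data satisfy the last condition in \eqref{net} at $t=0$, together with
\[
\|H_{i,0}-H_i^*\|_{\Lip([0,\ell_i])}<\delta,\qquad\|V_{i,0}-V_i^*\|_{\Lip([0,\ell_i])}<\delta,\qquad i=1,\dots,I.
\]
Then \eqref{sv}, \eqref{net} has a unique Lipschitz solution on every time interval $[0,T']$, and
\[
H_i(t,\cdot)=H_i^*,\quad V_i(t,\cdot)=V_i^*\qquad\text{for }\ t\ge \frac{p\bar\ell}{c}+t^*,\quad i=1,\dots,I,
\]
where $t^*=\tau(\kappa\delta)$ tends to $0$ with $\delta$. Moreover, the equilibrium is stable in $\prod_i\Lip([0,\ell_i])^2$.
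\end{thm}

\begin{proof}
{\em Step 1: reduction to Proposition \ref{wp}.} For $|u_i|,|v_i|\le c$, the change of unknowns is smooth, with inverse
\[
\sqrt{gH_i}=\sqrt{gH_i^*}+\frac{u_i-v_i}4>0,\qquad V_i=V_i^*+\frac{u_i+v_i}2 .
\]
By the chain rule, it turns the equations in \eqref{sv} into \eqref{sys}, with the speeds
\[
\lambda_i=V_i^*+\sqrt{gH_i^*}+\frac{3u_i+v_i}4\ge c,\qquad\mu_i=V_i^*-\sqrt{gH_i^*}+\frac{u_i+3v_i}4\le-c .
\]
We extend $\lambda_i$ and $\mu_i$ to $\R^2$ by composing them with the projection onto $[-c,c]^2$. Then \eqref{sign} holds, and some fixed $M_1,M_2$ bound all the speeds on $\R^2$.

Write $Q_i=Q_i^*+F_i(u_i,v_i)$. The function $F_i$ is a polynomial, with $F_i(0,0)=0$ and $\partial_uF_i(0,0)=\frac12\big(H_i^*+V_i^*\sqrt{H_i^*/g}\big)>0$. By the implicit function theorem, there exist $r\in(0,c)$ and Lipschitz functions $\Phi_i$, which we extend to $\R^2$ in the same way, such that $\Phi_i(0,0)=0$ and
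\[
F_i(u,v)=q\iff u=\Phi_i(v,q)\qquad\text{whenever }|u|,|v|,|q|<r .
\]
Let $q_i(t)=\sum_{j\in P_i}F_j\big(u_j(t,\ell_j),v_j(t,\ell_j)\big)$, and denote by $u_{i,0},v_{i,0}$ the initial values of the invariants. By \eqref{equil}, as long as
\begin{equation}\label{near}
|u_i|<r,\quad|v_i|<r,\quad|q_i|<r,\qquad i=1,\dots,I,
\end{equation}
the system \eqref{sv}, \eqref{net} is equivalent to the family of problems \eqref{sys}, \eqref{init}, \eqref{bc} on the edges, with
\begin{equation}\label{edge}
v_b=Y_{v_{i,0}(\ell_i)},\qquad h(v,t)=\begin{cases}Y_{u_{i,0}(0)}(t)&\text{if }P_i=\emptyset,\\ \Phi_i(v,q_i(t))&\text{if }P_i\ne\emptyset.\end{cases}
\end{equation}
The data of the problem on the edge $i$ involve only edges $j$ with $p_j<p_i$.

{\em Step 2: existence, extinction and stability.} There is a constant $\kappa$ such that, for $\delta$ small, all the $u_{i,0}$ and $v_{i,0}$ have norms at most $B:=\kappa\delta$ in $\Lip$. Fix $T=1+p\bar\ell/c$, and take $\delta$ so small that $t^*\le1$. We write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly in the data. We show by induction on $p_i$ that, for $\delta$ small, the problem on the edge $i$ has a solution whose norm in $\Lip([0,T]\times[0,\ell_i])^2$ is $o(1)$, and which vanishes for $t\ge t^*+p_i\bar\ell/c$.

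By the induction hypothesis, $\|q_i\|_{\Lip([0,T])}=o(1)$. In both cases of \eqref{edge}, the condition \eqref{H2} therefore holds with a fixed $D_1$, with $D_2=o(1)$, and with some $A\ge B$ such that $A=o(1)$. For $\delta$ small, the assumption on the flow rates at $t=0$ gives the compatibility condition $u_{i,0}(0)=h(v_{i,0}(0),0)$ at a junction; the other compatibility conditions are automatic. The numbers
\[
L_v=\max(KB^\gamma/c,B),\qquad L_u=\max\big((eM_1D_1L_v+D_2)/c,B\big)
\]
are $o(1)$, so \eqref{H1} and \eqref{H3} hold for $\delta$ small. Proposition \ref{wp} provides a solution of norm $o(1)$. By Corollary \ref{extinct}, $v_i$ vanishes for $t\ge t^*+\bar\ell/c$. Next, $u_i(t,0)=0$ for $t\ge t^*+(p_i-1)\bar\ell/c$. Indeed, this follows from \eqref{Y} if $p_i=1$, while if $p_i\ge2$ both $v_i(t,0)$ and $q_i(t)$ vanish at such times. Corollary \ref{extinct}, applied to $u_i$, completes the induction.

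For $\delta$ small, these solutions satisfy \eqref{near}. Extended by zero for $t\ge T$, they give a global solution of \eqref{sv}, \eqref{net} with the stated extinction time. The bound $o(1)$ proves stability.

{\em Step 3: uniqueness.} Consider another Lipschitz solution on $[0,T']$, and let $t_0$ be the largest time up to which it coincides with ours. If $t_0<T'$, then by continuity it satisfies $H_i>0$ and \eqref{near} on $[0,t_1]$ for some $t_1>t_0$. Proposition \ref{wp}(i), applied to the edges in the order of increasing $p_i$, shows that the two solutions coincide on $[0,t_1]$. This is a contradiction, so $t_0=T'$.
\end{proof}

\begin{Rk}
For $I=1$ we recover the result of \cite{PR} for one canal with two controls. Suppose that the upstream control of this canal is replaced by the condition $Q_1(t,0)=Q_1^*$, and that the data satisfy it at $t=0$. The same proof, with $h(v,t)=\Phi_1(v,0)$ and with $p=p_1=2$, gives their result for one canal with one control, the extinction time being $2\ell_1/c+t^*$.
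\end{Rk}

\end{document}
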